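\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\tn}{tn}
\DeclareMathOperator{\val}{val}
\newcommand{\E}{\mathbb{E}}

\title{The Stack Number Is Not Linear in the Twist Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{stack number} of a graph is the least number of non-crossing classes
into which its edges can be divided, taken over all linear orders of its
vertices. Its \emph{twist number} is the least $t$ for which some order has no
$t+1$ pairwise crossing edges. By a theorem of Davies, twist number $t$ implies
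stack number $O(t\log t)$. The logarithm is known to be necessary when the
vertex order is prescribed. We show that it remains necessary when the order
can be chosen freely: there are graphs of twist number at most $t$ which need
$\Omega(t\log t)$ stacks in every vertex order. Thus the largest stack number of
an outer $t$-quasi-planar graph is $\Theta(t\log t)$. We also show that the
largest ratio of stack number to twist number on $n$ vertices is
$\Theta(\log n)$.
\end{abstract}

\section{Introduction}

\emph{Stack layouts}, also called book embeddings, are a classical way to
measure how far a graph is from being outerplanar \cite{BK}. Given a linear order
$<$ on the vertices, two edges $uw$ and $vx$ \emph{cross} if $u<v<w<x$. A
\emph{stack} is a set of pairwise non-crossing edges, and a \emph{$t$-twist} is a
set of $t$ pairwise crossing edges. The \emph{stack number} $\sn(G)$ is the least
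$s$ such that, in some order, $E(G)$ is a union of $s$ stacks. The \emph{twist
number} $\tn(G)$ is the least $t$ such that some order has no $(t+1)$-twist.
Graphs with $\tn(G)<t$ are known as \emph{outer $t$-quasi-planar} \cite{CKLLW}.

Clearly $\tn(G)\leq\sn(G)$. The corresponding inequality for queue layouts, in
which nesting replaces crossing, is an equality \cite{HR}. For stacks the two
parameters are related through the coloring of circle graphs. Gy\'arf\'as
\cite{Gy85} proved that the chromatic number of a circle graph is bounded in
terms of its clique number, and he asked whether the bound can be linear
\cite{Gy87}. Following a quadratic bound of Davies and McCarty \cite{DM}, Davies
\cite{Da} proved that an order without a $(t+1)$-twist, $t\geq2$, admits a
partition of the edges into at most
\begin{equation}\label{eq:davies}
2t\log_2t+2t\log_2\log_2t+10t
\end{equation}
stacks. Twists have become a standard tool both for upper bounds on stack numbers
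\cite{JMU,NP} and for lower bounds \cite{DEHMW}.

For a prescribed order, \eqref{eq:davies} is optimal up to a constant factor by a
construction of Kostochka \cite{Ko}. This does not decide how $\sn(G)$ and
$\tn(G)$ compare. Indeed, a chord diagram is a matching, so after reordering its
vertices a single stack is enough. The graph version of Gy\'arf\'as's question is
whether $\sn(G)=O(\tn(G))$ for every graph $G$. To our knowledge this has
remained open, with no superlinear lower bound known.

\medskip
\textbf{Our Contributions:}
We answer the question in the negative and determine the correct order of growth.
For every $t$ there is a graph with twist number at most $t$ and stack number
$\Omega(t\log t)$ (Corollary~\ref{cor:t}). The same graphs show that the largest
value of $\sn(G)/\tn(G)$ over $n$-vertex graphs is $\Theta(\log n)$
(Corollary~\ref{cor:n}).

Our graphs are defined in Section~\ref{sec:graph}. They consist of disjoint
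cliques of size $k$, joined by random edges on $\Theta(\log k)$ different scales,
and their natural order has only twists of size $O(k)$. We then divide all vertex
orders into two kinds. In Section~\ref{sec:scatter} we show that an order which
mixes the cliques too thoroughly needs many stacks for the cliques alone. In
Section~\ref{sec:tame} we find, for each remaining order, a family of well
separated squares in the adjacency matrix to which a constant fraction of the
scales contribute. In Section~\ref{sec:main} we show that one stack can serve only
a small part of this family.

\medskip
\textbf{Related Work:}
The closest results are the fixed-order constructions of Kostochka \cite{Ko} and
Davies \cite{Da}. From them we take the idea of using bundles of chords whose
thickness is inversely proportional to their length, together with an outerplanar
edge count. Our random graph is an instance of long-range percolation on a
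hierarchical lattice \cite{KMT}. Random graphs were used for lower bounds on the
stack number by Malitz \cite{Ma}. In Section~\ref{sec:scatter} we classify
triangles by the stacks of their three edges, as do Eppstein et al.\
\cite{EHMNSW}. The underlying parity argument also gives the lemma of Beame and
Huynh-Ngoc on common subsequences of three permutations \cite{BH}.
Lemma~\ref{lem:calm} is in the spirit of the regularity lemma for words
\cite{APP}. We prove all the variants that we need.

\medskip
\textbf{Preliminaries:}
Graphs are finite, simple and undirected, and $\log$ has base two. A
\emph{level-$\ell$ interval} is a set $\{a2^\ell+1,\dots,(a+1)2^\ell\}$ with $a$ a
non-negative integer. Such intervals are called \emph{dyadic}, and a \emph{dyadic
square} is a product of two dyadic intervals of the same level.

We use two standard facts. First, if a vertex order is cut into $m$ intervals,
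then the edges of a stack join fewer than $2m$ pairs of distinct intervals, since
these pairs form an outerplanar graph. Second, a sum $X$ of independent random
variables with values in $[0,M]$ satisfies the Chernoff bound
$\Pr(X\leq\E X/2)\leq\exp(-\E X/(8M))$.

\section{A Hierarchical Random Graph}\label{sec:graph}

In this section we define our graphs and bound their twist number. Throughout the
paper $L$ is a sufficiently large integer, asymptotic notation in the proofs
refers to $L\to\infty$, and
\[
k=4^L,\qquad N=2^L,\qquad n=Nk=8^L .
\]

\begin{definition}
The \emph{scale} of two distinct elements $u,v$ of $V=\{1,\dots,n\}$ is the least
$i\geq0$ such that $u$ and $v$ lie in a common dyadic interval of length $k2^i$.
The random graph $G_L$ has vertex set $V$, and each pair $uv$ of scale $i$ is an
edge independently with probability $p(u,v)=4^{-i}$. The $N$ dyadic intervals of
length $k$ are the \emph{clusters}.
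\end{definition}

Every cluster is a clique, and the scale of a pair depends only on the clusters of
its two vertices. For $1\leq i\leq L$, each vertex belongs to $k2^{i-1}$ pairs of
scale $i$. Hence there are $nk2^{i-2}$ such pairs.

\begin{proposition}\label{prop:twist}
With probability $1-o(1)$ we have $\tn(G_L)<6k$.
\end{proposition}

\begin{proof}
We use the natural order of $V$. Note that $p(u,v)\leq k^2/(u-v)^2$. Let $m=3k$ and
suppose that the edges $a_jb_j$ form a $2m$-twist, where
$a_1<\dots<a_{2m}<b_1<\dots<b_{2m}$. Put $g=a_{2m}$, $x_j=g+1-a_j$ and $y_j=b_j-g$.
These are positive integers, the $x_j$ decrease, the $y_j$ increase, and
$b_j-a_j\geq\max\{x_j,y_j\}$. If $x_m\geq y_m$, then the first $m$ edges satisfy
\[
x_1>\dots>x_m\geq y_m>\dots>y_1 .
\]
Otherwise the last $m$ edges, listed backwards, satisfy the same inequalities with
$x$ and $y$ exchanged.

Fix $g$ and $x=x_m$. There are at most $x^m/m!$ choices for $y_1,\dots,y_m$, and
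$\sum_{z>x}z^{-2}\leq1/x$. So the expected number of such sets of $m$ edges is at
most
\[
k^{2m}\cdot\frac{x^m}{m!}\cdot\frac1{x^2}\cdot\frac{x^{-(m-1)}}{(m-1)!}
\;\leq\;\frac{m\,k^{2m}}{(m!)^2}\;\leq\;m\,(e/3)^{2m}.
\]
Summing over $g$, $x$ and the two cases, we see that a $6k$-twist exists with
probability at most $6kn^2(e/3)^{6k}=o(1)$.
\end{proof}

\section{Orders That Scatter the Clusters}\label{sec:scatter}

In this section we show that an order with few stacks cannot mix the clusters too
much. Only the edges inside clusters are used, so the result holds for every
outcome of $G_L$.

From now on we consider an arbitrary order of $V$ and name each vertex by its
position in this order. Intervals and squares refer to these positions, while
clusters, scales and the probabilities $p(u,v)$ stay attached to the vertices.
For $0\leq\ell\leq L$, let $r_\ell(u)$ be the fraction of the level-$\ell$ interval
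containing $u$ that belongs to the cluster of $u$. Thus $r_0(u)=1$ and
$2^{-\ell}\leq r_\ell(u)\leq1$.

\begin{definition}
Let $H=L^{3/4}$. An order is \emph{tame} if at most $n/L$ vertices $u$ have
$r_L(u)\leq2^{-H}$.
\end{definition}

\begin{theorem}\label{thm:tame}
If the edges inside the clusters can be partitioned into at most $kL$ stacks in
some order, then this order is tame.
\end{theorem}

\begin{proof}
Suppose that the order is not tame. We will select many small pieces of the
clusters and count triples of pieces in two ways.

Let $u$ satisfy $r_L(u)\leq2^{-H}$, and let $\ell^*$ be the first level with
$r_{\ell^*}(u)\leq2^{-H/2}$. Cut $[0,\ell^*]$ at integers into at most $11L/H$
ranges of length at most $H/10$. On one of these ranges, say $[\ell,\ell']$, the
quantity $\log(1/r_\cdot(u))$ grows by at least $H^2/(22L)=\sqrt L/22$. With
$\delta=2^{-\sqrt L/22}$ and a suitable power of two $F$ we therefore have
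\begin{equation}\label{eq:U}
r_\ell(u)>2^{-H/2},\qquad r_{\ell'}(u)\leq\delta\,r_\ell(u),\qquad
r_L(u)\leq2^{-H},\qquad F\leq2^\ell r_\ell(u)<2F .
\end{equation}
There are at most $L^3$ choices of $(\ell,\ell',F)$. So we can fix one, with
$\ell<\ell'\leq\min\{L,\ell+H/10\}$, for which the set $U$ of all vertices
satisfying \eqref{eq:U} has size at least $n/L^4$.

Whether $u\in U$ depends only on the cluster and the level-$\ell$ interval of $u$.
A \emph{piece} is a non-empty intersection of $U$, a cluster and a level-$\ell$
interval. Each piece has at least $F$ and fewer than $2F$ vertices. Let $q=k/F$,
and note that $q\geq2^L$. A cluster has at most $q$ pieces, and the average number
of pieces in a cluster is at least $q/(2L^4)$. By \emph{pairs} and \emph{triples} of
pieces we always mean distinct pieces of one cluster. By convexity there are at
least $Nq^3/(50L^{12})$ triples.

The edges between a pair of pieces contain an $F$-twist, so they meet at least $F$
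stacks. If we draw $5qL^2$ stacks independently and uniformly, then we miss all the
edges of a given pair with probability at most $e^{-5L}<n^{-2}$. Hence there is a
set $\Pi$ of at most $5qL^2$ stacks such that every pair of pieces is joined by an
edge of some $\pi\in\Pi$. For each pair we fix one such $\pi$ as its \emph{label}.

Call the level-$\ell'$ intervals \emph{cells}. Let $I$ be a level-$\ell$ interval
and $C$ a cell not containing $I$. We say that $(I,C)$ is \emph{$\pi$-inner} if
$\pi$ has an edge from $I$ to $C$ and also an edge from $I$ to a cell beyond $C$ on
the same side of $I$. A pair of pieces with label $\pi$ is \emph{bad} if one piece
lies in $I$ and the other in $C$ for some $\pi$-inner $(I,C)$.

\medskip\noindent\textbf{Claim 1:} There are at most $20\delta L^2Nq^2$ bad pairs.

\smallskip
Suppose that $I<I'$ both lie to the left of $C$ and that $(I,C)$ and $(I',C)$ are
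$\pi$-inner. Then an edge of $\pi$ from $I$ to $C$ crosses an edge of $\pi$ from
$I'$ to a cell beyond $C$, which is impossible. The same holds on the right. So for
each $\pi$ at most $2n/2^{\ell'}$ choices of $(I,C)$ are $\pi$-inner. The interval
$I$ contains at most $2^\ell/F$ pieces. By \eqref{eq:U}, a cluster with a piece in
$C$ has at most $2F\delta2^{\ell'-\ell}$ vertices in $C$, and thus at most
$2\delta2^{\ell'-\ell}$ pieces there. Multiplying these bounds gives at most
$4\delta|\Pi|n/F\leq20\delta L^2Nq^2$ bad pairs. This proves Claim 1.

\medskip
Call the intervals of level $2L+\lfloor0.9H\rfloor$ \emph{zones}. A zone has length
at most $k2^{0.9H}$ and is a union of level-$L$ intervals. By the third condition in
\eqref{eq:U}, it contains at most $2^{-0.1H}q$ pieces of any cluster. A triple is
\emph{clean} if it contains no bad pair and its pieces lie in three different
zones. At most $(20\delta L^2+2^{-0.1H})Nq^3$ triples are not clean. So there are at
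least $Nq^3/(100L^{12})$ clean triples.

\medskip\noindent\textbf{Claim 2:} There are at most $3000L^62^{-0.2H}Nq^3$ clean
triples.

\smallskip
Let $I_1<I_2<I_3$ be the level-$\ell$ intervals of a clean triple, and let $D$ be a
smallest dyadic interval containing two of them. Each half of $D$ contains exactly
one of the three intervals, and the remaining one lies to the left or to the right
of $D$. The \emph{type} of the triple consists of $D$, this side, and the labels of
the pairs in positions $12$, $13$ and $23$. Since $D$ is longer than a zone, it has
at most $2N2^{-0.9H}$ possible values. So there are at most
$4N2^{-0.9H}(5qL^2)^3$ types.

Consider two clean triples of the same type, with intervals $(I_1,I_2,I_3)$ and
$(I'_1,I'_2,I'_3)$. For $a<b$, both $I_a$ and $I'_a$ precede both $I_b$ and $I'_b$.
Suppose that $I_a\neq I'_a$ for all $a$. Then two of the three comparisons go the
same way, say $I_a<I'_a<I_b<I'_b$. This gives two crossing edges in the stack which
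labels position $ab$. Hence $I_a=I'_a$ for some $a$.

Given the type and $I_a$, the cell containing $I_b$ is determined for each
$b\neq a$. Indeed, as the pair is not bad, it is the farthest cell on the
appropriate side which is joined to $I_a$ by an edge of the label. This leaves at
most $2^{0.1H}$ choices for $I_b$. Comparing with one fixed triple of the type, we
find that at most $3\cdot2^{0.2H}$ triples of intervals occur in each type. Finally,
a triple of pieces is determined by its intervals and its piece in $I_1$, and
\eqref{eq:U} gives at most $2^\ell/F\leq2\cdot2^{H/2}$ choices for this piece. The
product of these bounds proves Claim 2.

\medskip
For large $L$, Claim 2 contradicts our lower bound on the number of clean triples.
\end{proof}

\section{Tame Orders}\label{sec:tame}

In this section we fix a tame order and construct a family of squares in its
adjacency matrix. The construction depends on the order and on the probabilities
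$p(u,v)$, but not on which edges are present. We group the levels and the scales
into blocks of length $T$, where
\[
T=\lceil\log L\rceil\qquad\text{and}\qquad J=\lfloor L/T\rfloor .
\]

\subsection{Calm Vertices}

For $0\leq j\leq J$ let $\psi_j(u)=\log(1/r_{jT}(u))$. We first show that this
quantity usually changes slowly with $j$.

\begin{definition}
A vertex $u$ is \emph{$j$-calm} if $|\psi_{h}(u)-\psi_j(u)|\leq h-j$ whenever
$j\leq h\leq J$.
\end{definition}

\begin{lemma}\label{lem:calm}
For all but $o(J)$ indices $j$, at most $n/16$ vertices fail to be $j$-calm. The
bound is uniform over all tame orders.
\end{lemma}

\begin{proof}
Expectations in this proof are over a uniformly random vertex. Let
$\ell\leq\ell'\leq L$, and let $I\subseteq I'$ be intervals of levels $\ell$ and
$\ell'$. Summing over the clusters $c$ that meet $I$ gives
\[
\sum_{u\in I}\frac{r_{\ell'}(u)}{r_\ell(u)}
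=\sum_c|I|\,\frac{|c\cap I'|}{|I'|}\leq|I| .
\]
Hence $\E(r_{\ell'}/r_\ell)\leq1$. By Jensen's inequality and tameness,
$\E\psi_J\leq\E\log(1/r_L)\leq H+1$. Moreover, the increments
$\Delta_j=\psi_{j+1}-\psi_j$ satisfy $\E2^{-\Delta_j}\leq1$.

The function $f(x)=x\ln2-1+2^{-x}$ is strictly convex with $f(0)=f'(0)=0$. So for
every $\eta>0$ there is a constant $C_\eta$ with $|x|\leq\eta+C_\eta f(x)$ for all
real $x$. Since $\E f(\Delta_j)\leq\ln2\cdot\E\Delta_j$ and $\psi_0=0$, we obtain
\[
\E\sum_{j<J}|\Delta_j|\leq\eta J+C_\eta(H+1).
\]
As $\eta$ is arbitrary and $H=o(J)$, the left side is $o(J)$.

A vertex $u$ fails to be $j$-calm for at most $\sum_{j<J}|\Delta_j(u)|$ indices $j$.
To see this, take the least such $j$ and an $h$ witnessing the failure. Then
$h-j<\sum_{j\leq a<h}|\Delta_a(u)|$, and we continue with the indices from $h$
onwards. The lemma now follows from Markov's inequality.
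\end{proof}

Let $j\leq J-2$. A vertex $u$ is \emph{$j$-good} if it is $j$-calm and so are at least
half of the vertices of its cluster in its level-$(j+2)T$ interval. The vertices
that are not $j$-good are at most twice as many as those that are not $j$-calm. We
call $j$ \emph{usable} if $j\leq J-2$, $j$ is a multiple of $5$, and at most $n/8$
vertices are not $j$-good. By Lemma~\ref{lem:calm} there are at least $L/(7T)$
usable indices.

\subsection{Boxes and Tiles}

We regard a pair of vertices $u<v$ as the point $(u,v)$ of the plane. Let $j$ be
usable, and let $P_j$ be the set of all pairs whose scale $i$ satisfies
$jT<i\leq(j+1)T$. A \emph{$j$-pair} is a member of $P_j$ whose vertices are $j$-good
and lie in different level-$L$ intervals.

Of the $nk2^{i-2}$ pairs of scale $i$, at most a quarter contain a vertex that is
not $j$-good. At most $n2^{L-1}$, which is less than another quarter, lie within a
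level-$L$ interval. Therefore
\begin{equation}\label{eq:mass}
\sum_{j\text{-pairs}}\sqrt{p(u,v)}\;\geq\;\frac{Tnk}{8},
\qquad\text{while}\qquad
\sum_{P_j}p(u,v)\;\leq\;nk2^{-jT}.
\end{equation}

\begin{definition}
Let $S_j=2^{(j+2)T}$. A \emph{$j$-box} is a dyadic square of side $S_j$ which contains
a $j$-pair. For a square $Q$, let $\mu_j(Q)$ be the sum of $p(u,v)$ over the $j$-pairs
in $Q$. A $j$-box $B$ is \emph{heavy} if $\mu_j(B)\geq1$ and \emph{light} otherwise. Its
\emph{value} is
\[
\val(B)=S_j\min\Big\{\mu_j(B),\sqrt{\mu_j(B)}\Big\}.
\]
\end{definition}

Since $S_j\leq2^L$, every box lies in a product $I\times I'$ of two level-$L$
intervals with $I<I'$. Since $p\leq4^{-jT}$ on $P_j$, every $j$-box satisfies
\begin{equation}\label{eq:max}
\sqrt{\mu_j(B)}\leq4^T .
\end{equation}
The next lemma says that the expected number of edges cannot concentrate in a small
part of a box, and that it grows quickly when the box is enlarged.

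\begin{lemma}\label{lem:box}
Let $B$ be a $j$-box.
\begin{enumerate}
\item[(a)] Every dyadic square $Q\subseteq B$ of side $\sigma\geq2^{jT}$ has
$\mu_j(Q)\leq64(\sigma/S_j)^2\mu_j(B)$.
\item[(b)] Let $d\geq0$ with $j+d+2\leq J$, and let $B^+\supseteq B$ be the dyadic
square of side $2^{dT}S_j$. Then the sum of $p$ over $P_j\cap B^+$ is at least
$4^{dT-d-4}\mu_j(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $B=I\times I'$. For a cluster $c$ and an interval $A$, let $g(c,A)$ be the
number of $j$-good vertices in $c\cap A$. Let $p_{cc'}$ be the edge probability between
clusters $c$ and $c'$ if their scale lies in $(jT,(j+1)T]$, and zero otherwise. Then
every square $A\times A'\subseteq B$ has
$\mu_j(A\times A')=\sum_{c,c'}p_{cc'}\,g(c,A)\,g(c',A')$.

(a) By additivity we may assume that $\sigma=2^{jT}$. Let $Q=A\times A'$. If
$c\cap A$ contains a $j$-good vertex $u$, then
\[
g(c,A)\leq\sigma\,r_{jT}(u)\leq4\sigma\,r_{(j+2)T}(u)
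=4\,\frac{\sigma}{S_j}\,|c\cap I|\leq8\,\frac{\sigma}{S_j}\,g(c,I).
\]
Otherwise $g(c,A)=0$. The same bound holds for $A'$ and $I'$, and (a) follows.

(b) Write $B^+=A\times A'$. If $c\cap I$ contains a $j$-good vertex $u$, then
$\psi_{j+d+2}(u)\leq\psi_j(u)+d+2\leq\psi_{j+2}(u)+d+4$. Hence
$|c\cap A|\geq2^{dT-d-4}g(c,I)$ for every cluster $c$, and likewise for $A'$ and $I'$.
As $A<A'$, the sum in question equals $\sum_{c,c'}p_{cc'}|c\cap A||c'\cap A'|$. This
gives (b).
\end{proof}

We now cut each $j$-box $B$ into dyadic squares of a common side $\sigma$, called its
\emph{tiles}. If $B$ is light, then $\sigma=S_j$. If $B$ is heavy, then $\sigma$ is the
least power of two with $\sigma\geq S_j/\sqrt{\mu_j(B)}$. By \eqref{eq:max} we have
$2^{jT}\leq\sigma\leq S_j$. A tile is \emph{occupied} if it contains an edge of $G_L$.

\begin{lemma}\label{lem:tiles}
The expected sum of the side lengths of the occupied tiles of a box $B$ is at least
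$\val(B)/257$.
\end{lemma}

\begin{proof}
Let $B$ be a $j$-box. Each tile $Q$ has $\mu_j(Q)\leq256$. This is clear if $B$ is
light and follows from Lemma~\ref{lem:box}(a) if $B$ is heavy. So $Q$ is occupied with
probability at least $1-e^{-\mu_j(Q)}\geq\mu_j(Q)/257$. The expected sum is therefore
at least $\sigma\mu_j(B)/257\geq\val(B)/257$.
\end{proof}

\subsection{Separated Families}

\begin{definition}
A family of boxes, possibly with different indices, is \emph{separated} if the
$\ell_\infty$-distance between any two of its members exceeds the larger of their side
lengths.
\end{definition}

\begin{proposition}\label{prop:family}
Every tame order has a separated family of boxes of total value at least $nkL/700$.
\end{proposition}

\begin{proof}
For a $j$-box $B$, let $m(B)$ be the sum of $\sqrt{p}$ over the $j$-pairs in $B$. The
Cauchy--Schwarz inequality gives $m(B)\leq S_j\sqrt{\mu_j(B)}$. Also
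$\sqrt p\leq2^{(j+1)T}p$ on $P_j$, which gives $m(B)\leq2^{-T}S_j\mu_j(B)$. Thus
\[
\val(B)\geq m(B)\ \text{ if $B$ is heavy},\qquad
\val(B)\geq L\,m(B)\ \text{ if $B$ is light}.
\]
Note also that the $j$-boxes split into four separated families, according to the
parities of their row and their column in the grid of side $S_j$.

Suppose first that, for some usable $j$, the sum of $m(B)$ over the light $j$-boxes is
at least $Tnk/16$. Then one of the four parity classes has value at least $LTnk/64$,
and we are done.

Otherwise, by \eqref{eq:mass}, each usable $j$ has a separated family $\mathcal B_j$ of
heavy $j$-boxes with total value at least $Tnk/64$. For each usable $h$, delete from
$\mathcal B_h$ all boxes within distance $S_h$ of a heavy $j$-box for some usable $j<h$.
The remaining boxes form a separated family. We now bound the deleted value.

Fix usable indices $j<h$ and put $d=h-j\geq5$. By Lemma~\ref{lem:box}(b) and
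\eqref{eq:mass}, at most $nk2^{-jT}4^{d+4-dT}$ dyadic squares of side $S_h$ contain a
heavy $j$-box. Each of them accounts for at most nine deleted $h$-boxes. By
\eqref{eq:max}, an $h$-box has value at most $4^TS_h=2^{(j+d+4)T}$. So the value
deleted from $\mathcal B_h$ is at most
\[
\sum_{d\geq5}9\,nk\,4^{d+4}\,2^{(4-d)T}=o(nk).
\]
Each usable index thus keeps value at least $Tnk/100$, and there are at least $L/(7T)$
usable indices.
\end{proof}

\section{The Lower Bound}\label{sec:main}

In this section we combine the two kinds of orders. The last ingredient is a bound on
the tiles that one stack can meet.

\begin{lemma}\label{lem:stack}
Consider a tame order, a separated family of boxes, and a stack. Among the tiles of
these boxes, those containing an edge of the stack have total side length at most
$12n$.
\end{lemma}

\begin{proof}
Let $M=2^L$. The stack joins fewer than $2n/M$ pairs $I<I'$ of level-$L$ intervals.
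Fix such a pair. Since its edges do not cross, the points of the stack in $I\times I'$
can be listed so that the first coordinate never decreases and the second never
increases.

Choose one of these points from each box of the family that contains one. The
$\ell_1$-distances between consecutive chosen points sum to at most $2M$. By
separation, each of these distances exceeds the side of the later box, and the first
box has side at most $M$. So the boxes met in $I\times I'$ have total side at most
$3M$.

In a box of side $S$ with tiles of side $\sigma$, a monotone list of points meets fewer
than $2S/\sigma$ tiles, whose sides sum to less than $2S$. The total is therefore at
most $(2n/M)\cdot6M=12n$.
\end{proof}

\begin{theorem}\label{thm:main}
With probability $1-o(1)$ we have $\tn(G_L)<6k$ and $\sn(G_L)\geq10^{-7}kL$.
\end{theorem}

\begin{proof}
The first bound is Proposition~\ref{prop:twist}. For the second, Theorem~\ref{thm:tame}
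shows that an order which is not tame needs more than $kL$ stacks.

For each tame order, fix a family as in Proposition~\ref{prop:family} before the edges
of $G_L$ are drawn. Let $X$ be the sum of the side lengths of its occupied tiles. The
tiles are disjoint sets of pairs, so $X$ is a sum of independent random variables with
values in $[0,2^L]$. By Lemma~\ref{lem:tiles}, $\E X\geq nkL/(2\cdot10^5)$. Since
$k=4^L$, the Chernoff bound gives
\[
\Pr\Big(X<\frac{nkL}{4\cdot10^5}\Big)
\leq\exp\Big(-\frac{nL2^L}{1.6\cdot10^6}\Big).
\]
There are only $n!\leq e^{3nL}$ orders. So with probability $1-o(1)$ we have
$X\geq nkL/(4\cdot10^5)$ for all tame orders simultaneously. Every occupied tile
contains an edge of some stack. By Lemma~\ref{lem:stack}, each tame order then needs at
least $X/(12n)\geq10^{-7}kL$ stacks.
\end{proof}

\begin{corollary}\label{cor:t}
The maximum of $\sn(G)$ over all graphs with $\tn(G)\leq t$ is $\Theta(t\log t)$. The
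same holds for outer $t$-quasi-planar graphs.
\end{corollary}

\begin{proof}
The upper bound is \eqref{eq:davies}. For the lower bound, apply
Theorem~\ref{thm:main} with the largest $L$ such that $6\cdot4^L\leq t$.
\end{proof}

\begin{corollary}\label{cor:n}
The maximum of $\sn(G)/\tn(G)$ over all graphs with $n$ vertices and at least one edge
is $\Theta(\log n)$.
\end{corollary}

\begin{proof}
For the lower bound, apply Theorem~\ref{thm:main} with the largest $L$ such that
$8^L\leq n$, and add isolated vertices.

The upper bound is the usual halving argument. Take an order attaining $\tn(G)$.
Among the edges joining the two halves of a dyadic interval, the twists are the chains
of a partial order. These edges therefore split into $\tn(G)$ antichains, which are
stacks. Intervals of the same level can share their stacks, so
$\sn(G)\leq\lceil\log n\rceil\tn(G)$.
\end{proof}

\section{Concluding Remarks}

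We have shown that a free choice of the vertex order does not remove the logarithmic
gap between twists and stacks, and we have determined this gap up to a constant factor
in terms of both the twist number and the number of vertices. We have made no attempt
to optimize the constants.

Several questions remain. For prescribed orders Davies \cite{Da} obtained the lower
bound $t(\ln t-2)$, and we do not know whether reordering saves a constant factor in
the worst case. Our graphs are random, and an explicit family would be of interest.
Finally, the proof of Theorem~\ref{thm:tame} relies on triangles. Is the maximum stack
number of a bipartite graph of twist number $t$ also of order $t\log t$?

\end{document}
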